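\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\Sp}{\mathbb{S}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{Sawtooth profile in smectic A liquid crystals:\\
an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sl Garc\'{\i}a-Cervera, Giorgi and Joo showed by $\Gamma$-convergence
that, in a magnetic field of order $\e^{-1}$, minimizers of the de Gennes
energy on a flat torus approach a sawtooth. We prove this theorem directly.
For every $\e$, the minimizers turn out to be planar and to depend on one
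variable only. Counting their transitions on a circle then gives the
theorem, with an error of order $\sqrt{\e}$. One further short argument
yields compactness and the full $\Gamma$-limit for both the de Gennes and
the Chen-Lubensky energies.}
\end{abstract}

\section{Introduction}

In a smectic A liquid crystal, the molecules prefer to stand at right angles
to the layers they form. A magnetic field along the layers competes with
this preference, and beyond a threshold the layers buckle. Experiments show
that the resulting smooth waves sharpen into a zigzag, or chevron, as the
field grows \cite{IL}. For the mathematics of the initial buckling, see
\cite{CGGJ} and the references there. Our subject is the zigzag.

Garc\'{\i}a-Cervera, Giorgi and Joo \cite{GGJ} derived this pattern from the
de Gennes energy on a periodic cross section of the sample. According to
their main theorem, as a small parameter $\e$ tends to zero, minimizers
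converge up to translation to a state with two stripes of equal width and
opposite tilt. Their proof, the only one we know, goes through the
$\Gamma$-limit. It uses the theory of vector valued phase transitions of
\cite{ABV,Baldo}, compactness in $BV$, a determination by Riemann sums of a
geodesic for a degenerate metric on $\Sp$, and the treatment of periodic
isoperimetric problems in \cite{CS}.

None of these tools is needed. If we restrict a configuration to a line
parallel to the field and rotate the director about the field into the
vertical plane, we obtain a new admissible configuration, and on average the
energy does not increase. It follows that minimizers are exactly one
dimensional. On the remaining circle, four transitions between the two tilts
cost too much, and periodicity of the layer forces two transitions about
half a period apart. This proves the theorem, and gives a rate of
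convergence as well.

Several ingredients are borrowed. Bounding an energy below by that of its
slices is a familiar device in symmetry problems; see for instance
\cite{Carbou}, and \cite{IM} for one dimensional symmetry in a related
constrained model. The estimate for the cost of a transition is due to
Modica and Mortola \cite{MM}, and counting transitions is standard in one
dimension \cite[Chapter~6]{Braides}. Our transition profile is that of
Modica \cite{Modica}, also used in \cite{GGJ}; we center it, so that no
correction of its mean is required. The pointwise inequality (\ref{WV})
below is Lemma~5.1 of \cite{GGJ}. All of these are proved where they are
used.

Section~\ref{sec:dG} contains the whole proof of the main theorem. In
section~\ref{sec:CL} we recover the other convergence results of \cite{GGJ},
namely compactness, the $\Gamma$-limit, and their analogues for the
Chen-Lubensky model, by showing that a single well chosen line controls any
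configuration of bounded energy. The appendix identifies the cost of a
transition with the geodesic distance used in \cite{GGJ}.

\section{The de Gennes model}\label{sec:dG}

Fix $l,\sigma>0$. Let $\T=\mathbb{R}/2l\mathbb{Z}$, and write
$A=(1+\sigma)^{-1}=\cos\alpha$ with $0<\alpha<\pi/2$. For a director and a
layer displacement
$(\bn,g)\in\mathcal{Y}=W^{1,2}(\TT,\Sp)\times W^{1,2}(\TT)$, the energy of
\cite{GGJ} is
\[
F_\e(\bn,g)=\int_{\TT}\Big[\e|\nabla\bn|^2+\frac1\e W(\bn)
 +\frac1\e(g_x+n_1)^2+\frac1\e(g_y+n_2)^2\Big]\,dx\,dy,
\]
where, on the unit sphere,
\begin{equation}\label{W}
W(\bn)=\sigma n_2^2+\frac1A(n_3-A)^2=\sigma(1-n_1^2)+(1-n_3)^2+A-1 .
\end{equation}
We set $\gamma(t)=(\sin t,0,\cos t)$, so that the zeros of $W$ are
$\bn^\pm=\gamma(\pm\alpha)$, and
\[
V(t)=W(\gamma(t)),\qquad c(s)=\int_{-s}^{s}\sqrt{V(t)}\,dt,\qquad
c_0=c(\alpha).
\]
Explicitly, $V(t)=(\cos t-A)^2/A$ and
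$c_0=\frac{2}{\sqrt A}(\sin\alpha-\alpha\cos\alpha)$.

By a \emph{step function} we mean a map $\zeta:\T\to\{\pm\alpha\}$ with a
finite, and hence even, number $N(\zeta)$ of jumps. Let $\mathcal{A}$ be the
set of pairs $(\gamma(\zeta(x)),h(x))$, where $\zeta$ is a step function,
$h\in W^{1,2}(\T)$, and $h'=-\sin\zeta$. The limit energy of \cite{GGJ} is
$+\infty$ outside $\mathcal{A}$. On $\mathcal{A}$ it is $2c_0$ times the
length of the interface, that is,
\[
G_0(\gamma(\zeta),h)=4lc_0\,N(\zeta).
\]
The \emph{sawtooth} is the pair
$(\bn_*,g_*)=(\gamma(\zeta_*),g_*)\in\mathcal{A}$ given by
\[
\zeta_*(x)=\begin{cases}\ \ \alpha, & |x|<l/2,\\ -\alpha, & l/2<|x|\le l,
\end{cases}
\qquad g_*'=-\sin\zeta_*,\qquad \int_\T g_*=0 .
\]

We first reduce the problem to one variable. To a director $\bn$ we
associate the angle $\theta=\arcsin n_1$. Since
$n_3\le(n_2^2+n_3^2)^{1/2}=\cos\theta\le1$, the last expression in (\ref{W})
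shows that
\begin{equation}\label{WV}
W(\bn)\ge V(\theta),\quad\text{with equality only if }\bn=\gamma(\theta).
\end{equation}
Also, $\pi/2-\theta$ is the spherical distance from $\bn$ to $\mathbf{e}_1$,
a $1$-Lipschitz function on $\Sp$. Along any absolutely continuous curve of
directors, $\theta$ is therefore absolutely continuous, and
\begin{equation}\label{lip}
|\theta'|\le|\bn'|\quad\text{a.e.}
\end{equation}
For $\theta,h\in W^{1,2}(\T)$, the pair $(\gamma(\theta(x)),h(x))$ belongs
to $\mathcal{Y}$ and has energy $2lE_\e(\theta,h)$, where
\[
E_\e(\theta,h)=\int_\T\Big[\e\,\theta'^2+\frac1\e V(\theta)
 +\frac1\e(h'+\sin\theta)^2\Big]\,dx .
\]
Recall that if $u\in W^{1,2}(\TT)$, then for almost every $y$ the slice
$u(\cdot,y)$ lies in $W^{1,2}(\T)$ and has derivative $u_x(\cdot,y)$
\cite[Section~4.9.2]{EG}. Thus (\ref{lip}) gives, for all
$(\bn,g)\in\mathcal{Y}$,
\begin{equation}\label{slice}
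\begin{split}
F_\e(\bn,g)\ge{}&\int_\T E_\e\big(\theta(\cdot,y),g(\cdot,y)\big)\,dy\\
&+\int_{\TT}\Big[\e|\bn_y|^2+\frac{W(\bn)-V(\theta)}{\e}
 +\frac{(g_y+n_2)^2}{\e}\Big].
\end{split}
\end{equation}

\begin{proposition}[Symmetry]\label{prop:sym}
For every $\e>0$, each minimizer of $F_\e$ has the form
$(\gamma(\theta(x)),g(x))$, with $\theta,g\in W^{1,2}(\T)$ and
$|\theta|\le\pi/2$.
\end{proposition}

\begin{proof}
Almost every slice of a minimizer $(\bn,g)$ provides a competitor, so
$2lE_\e(\theta(\cdot,y),g(\cdot,y))\ge F_\e(\bn,g)$. The first integral in
(\ref{slice}) is then already at least $F_\e(\bn,g)$, and the three
nonnegative terms in the second must vanish. In turn, they give $\bn_y=0$,
then $\bn=\gamma(\theta)$ by (\ref{WV}), and finally $g_y=-n_2=0$.
\end{proof}

The next two lemmas show that each jump costs $2c_0$ on the circle.

\begin{lemma}[Lower bound]\label{lem:lower}
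For each $s\in(0,\alpha)$ there is a constant $C_s$ with the following
property. Given $\e>0$ and $\theta,h\in W^{1,2}(\T)$ with
$|\theta|\le\pi/2$, there is a step function $\zeta$ such that
\[
2c(s)N(\zeta)\le E_\e(\theta,h)\qquad\text{and}\qquad
\int_\T(\theta-\zeta)^2\le C_s\,\e\,E_\e(\theta,h).
\]
\end{lemma}

\begin{proof}
The function $\theta$ is continuous. Call a component of $\{|\theta|<s\}$ a
\emph{wall} if $\theta=s$ at one end and $\theta=-s$ at the other. Since
$\e\theta'^2+V(\theta)/\e\ge2\sqrt{V(\theta)}\,|\theta'|$, each wall
contributes at least $2c(s)$ to $E_\e$. Cut the circle at one point of each
wall; if there are no walls, leave it in one piece. On no piece does
$\theta$ take both values $\pm s$, since there would be an uncut wall in
between. So we can put $\zeta=\alpha$ on the pieces where $\theta>-s$
throughout, and $\zeta=-\alpha$ on the others, where $\theta<s$ throughout.
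The first inequality follows.

The only zero of $V$ in $[-s,\pi/2]$ is $\alpha$, and $V''(\alpha)>0$, so
$(t-\alpha)^2\le C_sV(t)$ on this interval. As $V$ is even, we obtain
$(\theta-\zeta)^2\le C_sV(\theta)$ on every piece. Integration gives the
second inequality.
\end{proof}

\begin{lemma}[Construction]\label{lem:upper}
Let $(\gamma(\zeta),h)\in\mathcal{A}$. For small $\e$ there are Lipschitz
functions $\theta_\e:\T\to[-\alpha,\alpha]$ and $h_\e:\T\to\mathbb{R}$, with
$h_\e'=-\sin\theta_\e$, such that $(\theta_\e,h_\e)\to(\zeta,h)$ in
$L^1\times L^\infty$ and
\[
\limsup_{\e\to0}E_\e(\theta_\e,h_\e)\le2c_0N(\zeta).
\]
\end{lemma}

\begin{proof}
Let $q:[-\eta,\eta]\to[-\alpha,\alpha]$ be the inverse of
$t\mapsto\e\int_0^t(V+\e)^{-1/2}$. Then $q$ is odd, $\eta\le\alpha\sqrt\e$,
and $\e q'=\sqrt{V(q)+\e}$, whence
\[
\int_{-\eta}^{\eta}\Big[\e q'^2+\frac1\e V(q)\Big]
\le2\int_{-\eta}^{\eta}\e q'^2
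=2\int_{-\alpha}^{\alpha}\sqrt{V+\e}\ \longrightarrow\ 2c_0 .
\]
Define $\theta_\e$ by replacing $\zeta$, within distance $\eta$ of each jump
point $x_i$, by $\pm q(x-x_i)$, with the sign of the jump. Since $q$ is odd,
$\int_\T\sin\theta_\e=\int_\T\sin\zeta=-\int_\T h'=0$. Hence
$h_\e(x)=h(0)-\int_0^x\sin\theta_\e$ is periodic, and $(\theta_\e,h_\e)$ has
the stated properties.
\end{proof}

We can now prove the main theorem. The energy does not change when a
constant is added to $g$, so we normalize $g$ to have mean zero.

\begin{theorem}\label{thm:main}
Let $(\bn_\e,g_\e)$ minimize $F_\e$ in $\mathcal{Y}$, with
$\int_{\TT}g_\e=0$. There are numbers $c_\e\in(-l,l)$ such that, for small
$\e$,
\[
\|\bn_\e(\cdot+c_\e,\cdot)-\bn_*\|_{L^1(\TT)}
+\|g_\e(\cdot+c_\e,\cdot)-g_*\|_{L^\infty(\TT)}\le C\sqrt\e ,
\]
where $C$ depends only on $l$ and $\sigma$. In particular, the translates
converge to the sawtooth in $L^1(\TT,\Sp)\times L^2(\TT)$. Moreover,
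\[
\lim_{\e\to0}F_\e(\bn_\e,g_\e)=G_0(\bn_*,g_*)=8c_0l .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sym}, $\bn_\e=\gamma(\theta_\e(x))$ and
$g_\e=g_\e(x)$. The minimum energy is $2le_\e$, where
$e_\e=E_\e(\theta_\e,g_\e)$, and Lemma~\ref{lem:upper} applied to the
sawtooth gives $\limsup e_\e\le4c_0$.

Fix $s<\alpha$ with $c(s)>c_0/2$, and let $\zeta_\e$ be the step function of
Lemma~\ref{lem:lower}. For small $\e$ we have $N(\zeta_\e)<4$, so
$J_\e=\{\zeta_\e=\alpha\}$ is a single arc, possibly empty or all of $\T$.
By the same lemma, the definition of $E_\e$, and the Cauchy-Schwarz
inequality,
\begin{equation}\label{close}
\|\theta_\e-\zeta_\e\|_{L^1(\T)}+\|g_\e'+\sin\zeta_\e\|_{L^1(\T)}
=O(\sqrt\e).
\end{equation}
Because $g_\e$ is periodic, it follows that
\[
2\sin\alpha\,\big(|J_\e|-l\big)=\int_\T\sin\zeta_\e
=\int_\T(g_\e'+\sin\zeta_\e)=O(\sqrt\e).
\]
Choose $c_\e\in(-l,l)$ within distance $\e$, on $\T$, of the midpoint of
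$J_\e$. Then $\|\zeta_\e(\cdot+c_\e)-\zeta_*\|_{L^1}=O(\sqrt\e)$, and
(\ref{close}) becomes
\[
\|\theta_\e(\cdot+c_\e)-\zeta_*\|_{L^1(\T)}
+\|g_\e'(\cdot+c_\e)-g_*'\|_{L^1(\T)}=O(\sqrt\e).
\]
This proves the estimate, since $\gamma$ is Lipschitz and a function of mean
zero on $\T$ is bounded by the $L^1$ norm of its derivative.

Finally, $|J_\e|\to l$ forces $N(\zeta_\e)=2$ for small $\e$, so
$\liminf e_\e\ge4c(s)$. Letting $s\to\alpha$, we get $e_\e\to4c_0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~2.1 of \cite{GGJ}. In the arXiv
version of that statement, the normalization of $g_\e$ is left implicit, $r$
is printed for $l$, and the sign of $g_x$ should be reversed to agree with
the constraint $g_x+n_1=0$.
\end{remark}

\section{Chen-Lubensky energy and the $\Gamma$-limit}\label{sec:CL}

We now treat arbitrary sequences of bounded energy, for both models at once.
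Let $D_1,D_2\ge0$. The function
$f(r)=\sigma r^2+(1-r)^2+\frac{D_2}2(1-r)^4$ satisfies $f''>0$ and
$f'(0)<0<f'(1)$, so it has a unique minimum point, which lies in $(0,1)$. In
this section we call that point $\cos\alpha$, with $0<\alpha<\pi/2$, and
replace (\ref{W}) by
\[
W(\bn)=\sigma(1-n_1^2)+(1-n_3)^2+\frac{D_2}{2}(1-n_3)^4-\min f .
\]
We define $F_\e$, $V$, $c(s)$, $c_0=c(\alpha)$, $E_\e$, $\mathcal{A}$, $G_0$
and the sawtooth from this $W$ and this $\alpha$, as before. Then
$V(t)=f(\cos t)-\min f$ is even, its only zeros in $[-\pi,\pi]$ are
$\pm\alpha$, and $V''(\alpha)=f''(\cos\alpha)\sin^2\alpha>0$. Hence
(\ref{WV}), (\ref{slice}) and Lemmas~\ref{lem:lower} and~\ref{lem:upper}
hold with the same proofs.

With $\bv=\nabla g+(n_1,n_2)$, the Chen-Lubensky energy of
\cite[Remark~3.1]{GGJ} reads
\[
G_\e(\bn,g)=F_\e(\bn,g)+\int_{\TT}\Big[D_1\e(\nabla\cdot\bv)^2
+\frac{D_2}{2\e}\big(|\bv|^4+2(1-n_3)^2|\bv|^2\big)\Big].
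\]
It is defined on $\mathcal{Y}$, with $g\in W^{2,2}(\TT)$ if $D_1>0$, and is
set to $+\infty$ on the rest of $X=L^1(\TT,\Sp)\times L^2(\TT)$. The case
$D_1=D_2=0$ is the de Gennes energy. All we use about the added integral is
that it is nonnegative and vanishes when $\bv=0$.

\begin{theorem}\label{thm:CL}
As $\e\to0$, the functionals $G_\e$ $\Gamma$-converge to $G_0$ in $X$.
Suppose moreover that $\e_j\to0$, $\int_{\TT}g_j=0$, and
\begin{equation}\label{almost}
\limsup_{j\to\infty}G_{\e_j}(\bn_j,g_j)\le8c_0l,
\end{equation}
as is the case for minimizers. Then the energies tend to $8c_0l$, and there
are $c_j\in(-l,l)$ such that $(\bn_j,g_j)(\cdot+c_j,\cdot)\to(\bn_*,g_*)$ in
$X$.
\end{theorem}

\begin{proof}
The liminf inequality follows from Proposition~\ref{prop:cpt} below, after
subtracting means. The pairs $(\gamma(\theta_\e),h_\e)$ of
Lemma~\ref{lem:upper} have $\bv=0$, so they are recovery sequences. In
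particular, minimizers satisfy (\ref{almost}).

On $\mathcal{A}$ we have $\int_\T\sin\zeta=0$. Thus $N(\zeta)\ge2$, with
equality only for translates of $\zeta_*$. By Proposition~\ref{prop:cpt} and
(\ref{almost}), the energies tend to $8c_0l$, and every subsequence of
$(\bn_j,g_j)$ has a further subsequence converging to a translate of the
sawtooth. Therefore the distance from $(\bn_j,g_j)$ to the set of these
translates tends to zero. Translation is continuous in $X$, so the shifts
can be taken in $(-l,l)$.
\end{proof}

\begin{proposition}[Compactness and lower bound]\label{prop:cpt}
Let $\e_j\to0$, $\int_{\TT}g_j=0$, and
$M=\liminf G_{\e_j}(\bn_j,g_j)<\infty$. Then a subsequence of $(\bn_j,g_j)$
converges in $X$ to some $(\bn,g)\in\mathcal{A}$ with $G_0(\bn,g)\le M$.
\end{proposition}

\begin{proof}
We may assume that the energies are finite and tend to $M$. Then
$\bv_j\to0$ in $L^2$ and $W(\bn_j)\to0$ in $L^1$. By (\ref{WV}), $W$
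vanishes only at $\gamma(\pm\alpha)$, so $n_{j,2}\to0$ and
$n_{j,3}\to\cos\alpha$ in measure, hence in $L^2$. Consequently
$\partial_yg_j\to0$ in $L^2$.

By (\ref{slice}), for a set of heights $y$ of positive measure, the slices
$\theta_j=\arcsin n_{j,1}(\cdot,y)$ and $h_j=g_j(\cdot,y)$ satisfy the first
of the inequalities
\begin{equation}\label{line}
2lE_{\e_j}(\theta_j,h_j)\le G_{\e_j}(\bn_j,g_j),\qquad
\|g_j-h_j\|_{L^2(\TT)}\le2l\,\|\partial_yg_j\|_{L^2(\TT)} .
\end{equation}
The second holds for almost every height, by integration along vertical
lines. For each $j$, fix a height at which both hold.

The step functions with at most a given number of jumps form a compact
subset of $L^2(\T)$, as one sees by letting the jump points converge. Hence
Lemma~\ref{lem:lower}, with $s=\alpha/2$, shows that along a subsequence
$\theta_j$ tends in $L^2(\T)$ to a step function $\zeta$. For any other $s$,
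the step functions of that lemma must tend to the same $\zeta$, so
$4lc(s)N(\zeta)\le M$. Letting $s\to\alpha$ gives $4lc_0N(\zeta)\le M$.

It remains to pass from the line to the torus. By (\ref{line}),
$h_j'\to-\sin\zeta$ in $L^2(\T)$, and the mean of $h_j$ tends to zero. Thus
$h_j$ converges in $W^{1,2}(\T)$ to a function $g$ with $g'=-\sin\zeta$, and
by (\ref{line}) again $g_j\to g$ in $L^2(\TT)$. It follows that the bounded
sequence $n_{j,1}=v_{j,1}-\partial_xg_j$ tends to $\sin\zeta$ in
distributions, hence weakly in $L^2(\TT)$. So $\bn_j$ converges weakly to
$\bn=\gamma(\zeta)$. Since these are all unit vectors,
\[
\int_{\TT}|\bn_j-\bn|^2=2\int_{\TT}(1-\bn_j\cdot\bn)\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{remark}
The results on an interval in \cite[Section~3]{GGJ} follow as well. The
functional considered there is $(2l)^{-1}G_\e(\gamma(\theta(x)),g(x))$, for
periodic $\theta\in W^{1,2}$ and $g\in W^{2,2}$, with the convention
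$|\theta|\le\pi$; our $\alpha$ is called $\beta$. The pairs of
Lemma~\ref{lem:upper} lie in this class, so its minimizers satisfy
(\ref{almost}). Each of $\gamma(\pm\alpha)$ has exactly one preimage in the
compact interval $[-\pi,\pi]$, so $\gamma(\theta_j)\to\gamma(\zeta)$ in
$L^1$ if and only if $\theta_j\to\zeta$ in $L^1$. We obtain compactness, the
$\Gamma$-limit $2c_0N(\zeta)$, and convergence of translated, normalized
minimizers to $(\zeta_*,g_*)$ with limit energy $4c_0$. The last assertion
is Theorem~3.1 of \cite{GGJ}, without the changes of sign allowed there. The
boundary term in the $\Gamma$-limit of \cite{GGJ} is the cost of a jump at
the point $\pm l$ of $\T$.
\end{remark}

\section{Appendix}
\subsection{Geodesics}

In \cite{GGJ}, $c_0$ is introduced as the infimum of
$\int_0^1\sqrt{W(\bn)}\,|\bn'|$ over $C^1$ paths in $\Sp$ from $\bn^-$ to
$\bn^+$, and its explicit value is attributed to \cite{Moser}. The two
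definitions agree. Indeed, by (\ref{WV}) and (\ref{lip}), every such path
satisfies
\[
\int_0^1\sqrt{W(\bn)}\,|\bn'|\,dt\ge\int_0^1\sqrt{V(\theta)}\,|\theta'|\,dt
\ge\int_{-\alpha}^{\alpha}\sqrt V ,
\]
and equality holds for the path $\gamma(2\alpha t-\alpha)$.

\end{document}
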